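\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\title[Liouville equation with a potential unbounded from below]{The sharp lower bound on the potential for the Liouville equation with a force in $BV_{loc}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n\ge3$ particles in $\RR^d$, $d\ge 2$, whose interaction force is in $BV_{loc}$ away from the origin. The Liouville equation has a unique renormalized solution, and the ODE a unique global flow, if the negative part of the potential lies in weak $L^p$ with $p=d(n-\frac32)-1$, up to a term of quadratic growth. For every such $n$ and $d$, counterexamples show that this exponent cannot be lowered.
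\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Liouville equation of $n\geq2$ particles in $\RR^d$, $d\ge2$,
\begin{equation}\label{liou}
\partial_t f+\sum_{i=1}^n v_i\cdot\nabla_{x_i}f-\sum_{i\ne j}\nabla V(x_i-x_j)\cdot\nabla_{v_i}f=0,\qquad f(0,\cdot)=f^0,
\end{equation}
and its characteristic system
\begin{equation}\label{ode}
\dot x_i=v_i,\qquad \dot v_i=-\sum_{j\ne i}\nabla V(x_i-x_j).
\end{equation}
Both are posed in the open set $\Omega\subset\RR^{2dn}$ where the positions are distinct. Throughout, $V$ is even and $\nabla V\in BV_{loc}(\RR^d\setminus\{0\})$. The question is how negative $V$ may be if \eqref{liou} is to be well posed.

The theory of DiPerna and Lions \cite{DL} was extended to $BV$ forces by Bouchut \cite{Bou} and to $BV$ vector fields by Ambrosio \cite{Amb}. Hauray \cite{Hau} proved that \eqref{liou} is well posed when $V\ge-C(1+|x|^2)$, provided that $\nabla V$ is integrable near the origin or that $V$ tends to $+\infty$ there. (Evenness enters his proof through the conservation of energy.) He pointed out that this excludes attractive singularities. Repulsive Coulomb singularities with a rough remainder are also treated in \cite{AFFGP}. Ambrosio, Colombo and Figalli \cite{ACF} constructed a maximal flow under local assumptions only, but its trajectories may have a finite lifetime. For smooth attractive potentials close to homogeneous ones, collisions are known to have measure zero \cite{Saa1,FK,DQ}. Trajectories can also become unbounded in finite time \cite{Xia}. For the Newtonian potential, Saari \cite{Saa2} proved that this has measure zero when $n=4$; see \cite{Qua} for the recent partial results with more bodies.

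Here we find the exact threshold in Hauray's setting. For $n\ge3$ put
\[
p_c=d\Big(n-\frac32\Big)-1,\qquad \alpha_c=\frac d{p_c}=\frac{2d}{d(2n-3)-2}.
\]
Theorem \ref{pos} shows that any function in weak $L^{p_c}$, such as $C|x|^{-\alpha_c}$, may be subtracted from his lower bound, and that his conditions at the origin may be dropped. Theorem \ref{neg} shows that uniqueness can fail for every smaller exponent $p$, and for every power $\alpha>\alpha_c$.

We use the notion of solution of \cite{Hau} and the notion of flow of \cite{Amb}. Let $B$ be the vector field of \eqref{ode}.

\begin{defn}
A bounded function $f$ is a solution of \eqref{liou} if
\[
\int_0^\infty\!\!\int_\Omega f\,(\partial_t\phi+B\cdot\nabla\phi)=-\int_\Omega f^0\phi(0,\cdot)\qquad\text{for all }\phi\in C_c^\infty([0,\infty)\times\Omega).
\]
A measurable $f$ is a renormalized solution if $\beta(f)$ is a solution with datum $\beta(f^0)$ whenever $\beta\in C^1(\RR)$ and $\beta,\beta'$ are bounded. The equation is well posed if every measurable $f^0$ has exactly one renormalized solution.
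\end{defn}

\begin{defn}
A regular flow is a measurable family $\Phi_t:\Omega\to\Omega$, $t\in\RR$, with two properties. For a.e.\ $\xi$, the curve $t\mapsto\Phi_t\xi$ is a locally absolutely continuous solution of \eqref{ode} starting at $\xi$. The image of Lebesgue measure by $\Phi_t$ has a bounded density, locally uniformly in $t$.
\end{defn}

The local theory is summarized in the next statement. Part (a) is from \cite{Bou,Amb}, and parts (b) and (c) are from \cite[Sections 3--5]{ACF}.

\begin{thm}\label{loc}
Let $B\in BV_{loc}(\Omega)$ be a divergence free vector field on an open subset $\Omega$ of a Euclidean space.
\begin{itemize}
\item[(a)] Bounded solutions of $\partial_tf+B\cdot\nabla f=0$ are renormalized.
\item[(b)] For a.e.\ $\xi$ there is an integral curve $\Phi_t\xi$, $0\le t<T(\xi)$, starting at $\xi$, which is not relatively compact in $\Omega$ if $T(\xi)<\infty$. The maps $T>0$ and $\Phi$ are measurable, and $\int_{\{T>t\}}g(\Phi_t\xi)\,d\xi\le\int g$ for all $g\ge0$.
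\item[(c)] A finite measure on integral curves $c:[0,t]\to\Omega$, whose time marginals have uniformly bounded densities, is concentrated on the curves satisfying $c(s)=\Phi_s(c(0))$.
\end{itemize}
\end{thm}

The center of mass moves freely, so trajectories may be studied with $x$ and $v$ in $X=\{x\in(\RR^d)^n:\sum x_i=0\}$. We set
\[
D=\dim X=d(n-1),\qquad m=D-d-1 .
\]
For $n\ge3$ we have $m\ge1$ and $2p_c=D-1+m$. The letters $a,b,c$ denote pairs of particles when used as indices, and $q_a=q_a(x)=x_i-x_j$ for $a=(i,j)$, $i<j$. The energy is $E=\frac12|v|^2+\sum_aV(q_a)$.

\section{Well-posedness of the Liouville equation}

\begin{thm}\label{pos}
Assume that $V(x)\ge-C(1+|x|^2)-W(x)$ a.e., where $W\ge0$ satisfies:
\begin{itemize}
\item if $n\ge3$, then $|\{W>\lambda\}|\le C\lambda^{-p_c}$ for all $\lambda\ge1$;
\item if $n=2$, then $W\in L^{d/2}(\RR^d)$, and also $W\in L^{d-2}_{loc}(\RR^d\setminus\{0\})$ when $d\ge5$.
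\end{itemize}
Then \eqref{ode} has a unique regular flow. This flow is a group and preserves Lebesgue measure and energy. Equation \eqref{liou} is well posed, and its solution is $f^0\circ\Phi_{-t}$.
\end{thm}

The case $W=0$ contains both well-posedness theorems of \cite{Hau} for $d\ge2$. The planar attractive Coulomb potential $\log|x|$ is allowed for every $n$. When $d\ge3$, the potential may also be unbounded from below away from the origin.

The proof bounds the flux of phase volume through layers that a singular trajectory has to cross. This principle is classical; see \cite{Aiz,Saa1,FK}.

\begin{proof}
We apply Theorem \ref{loc} in the collision-free part of $X\times X$. The main task is to prove that $T=\infty$ a.e.

\medskip
{\bf Step 1.} Preliminary estimates.

By Theorem \ref{loc}(b), an integrable function on phase space is integrable along a.e.\ trajectory over bounded time intervals. Moreover, let $A\subset\{T\le L\}$ and $g_k\ge0$. Fatou's lemma gives
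\begin{equation}\label{cross}
\liminf_k\int_0^Tg_k(\Phi_t\xi)\,dt\ge1\ \text{ on }A\quad\Longrightarrow\quad|A|\le L\liminf_k\int g_k .
\end{equation}

Choose smooth $V_k$ with $\sum_k\|V_k-V\|_{W^{1,1}(K)}<\infty$ for every compact $K\subset\RR^d\setminus\{0\}$. Along a.e.\ trajectory, $V_k(q_a)$ and its time derivative converge in $L^1_{loc}([0,T))$ to $V(q_a)$ and $\nabla V(q_a)\cdot\dot q_a$, and $V_k(q_a(0))\to V(q_a(0))$. Thus $V(q_a(t))$ has a locally absolutely continuous representative satisfying the chain rule. We always use this representative. In particular, $E$ is conserved.

Put $w=\max(1,-V)$. The assumptions imply that $w^{(D-1)/2}$ and $w^{d/2}$ belong to $L^1_{loc}(\RR^d)$. For compact $K\subset\RR^d\setminus\{0\}$ and $\lambda\ge2$, we claim that
\begin{equation}\label{level}
\int_{K\cap\{\lambda\le w\le2\lambda\}}|\nabla V|\le C_K\big(\lambda\,|K\cap\{w\ge\lambda\}|\big)^{1/2}.
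\end{equation}
This follows from the usual truncation estimate for measure data \cite{BG}. Let $\phi\ge0$ be a cutoff supported away from $0$ and equal to $1$ on $K$. The mollifications $V_\eps$ satisfy
\[
\int\frac{\phi\,|\nabla V_\eps|^2}{1+V_\eps^2/\lambda^2}=-\int\lambda\arctan(V_\eps/\lambda)\operatorname{div}(\phi\nabla V_\eps)\le C_K\lambda,
\]
because $\nabla V\in BV_{loc}$. Fatou's lemma and the Cauchy--Schwarz inequality give \eqref{level}.

Finally, for $k\ge2$, a shell $\{\rho^2-C\le|v|^2\le\rho^2\}$ in $\RR^k$ has volume $O(\rho^{k-2})$. We use this for all integrations in velocity.

\medskip
{\bf Step 2.} Positions stay bounded on bounded time intervals.

Let $A$ be the set of data with $T\le L$, $|E|\le L$ and $\sup_{t<T}|x(t)|=\infty$. Fix a large $\Lambda$. For $R=2^k$ let
\[
g_k=\frac{2|v|}R\,\one\{|E|\le L,\ R\le|x|\le2R,\ |v|\ge\Lambda R\}.
\]
A trajectory from $A$ crosses every large annulus $R\le|x|\le2R$, and the time $\tau_k$ that it spends there tends to $0$. Hence $\int_0^Tg_k\,dt\ge2-2\Lambda\tau_k$, and \eqref{cross} applies.

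Where $g_k\ne0$, the energy bound gives $\max_aW(q_a)\ge c|v|^2\ge c\Lambda^2R^2$. Therefore
\[
\int g_k\le CR^{D-d-1}\int_{\{W\ge c\Lambda^2R^2\}}W^{(D-1)/2}.
\]
For $n=2$ the right side is $O(1/R)$. For $n\ge3$ it is at most
\[
CR^m(\Lambda R)^{D-1-2p_c}=C\Lambda^{-m}.
\]
Since $\Lambda$ is arbitrary, $|A|=0$.

\medskip
{\bf Step 3.} At most one pair collides.

It remains to consider trajectories with $T\le L$ that stay in $\Sigma=\{|E|\le L,\ |x|\le L\}$. Until the end of Step 5, phase space integrals are taken over $\Sigma$. Any further finite bound on a trajectory may be assumed to be at most $L$, by taking a countable union over $L$.

Write $w_a=w(q_a)$ and $\bar w=\max_aw_a$. On $\Sigma$ we have $|v|^2\le C\bar w$, and the velocities above a given $x$ have volume at most $C\bar w^{(D-2)/2}$. Hence $|v|\in L^1(\Sigma)$. For a.e.\ trajectory under consideration, $x(t)$ therefore has a limit as $t\to T$.

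If $a\ne b$, the map $x\mapsto(q_a,q_b)$ is onto $\RR^{2d}$. Every pair $c$ differs from $a$ or from $b$, so Fubini's theorem gives
\[
\int\frac{2|v|}\eps\,\one\{|q_a|,|q_b|\le\eps\}\le\frac C\eps\sum_c\int_{|x|\le L}w_c^{(D-1)/2}\,\one\{|q_a|,|q_b|\le\eps\}\,dx\le C\eps^{d-1}.
\]
By \eqref{cross}, at most one $q_a$ tends to $0$, for a.e.\ datum. We may assume that all the other $q_b$ stay in $K=\{1/L\le|q|\le2L\}$.

Let $v^a$ be the orthogonal projection of $v$ onto the kernel of $q_a$ in $X$. The force of the pair $a$ does not act on $v^a$. Thus
\begin{equation}\label{ext}
|\dot v^a|\le C_0\sum_{b\ne a}|\nabla V(q_b)|.
\end{equation}
Also, for each $x$,
\begin{equation}\label{fiber}
|\{v:(x,v)\in\Sigma,\ |v^a|\le\Lambda\}|\le C\Lambda^{D-d}\,\bar w^{(d-2)/2}.
\end{equation}

\medskip
{\bf Step 4.} No pair collides.

Consider the trajectories with $q_a\to0$. We first show that $v^a$ is bounded on almost all of them. For $n=2$ we have $v^a=0$. For $n\ge3$, put $\Lambda=\eps^{-3/(2m)}$ and
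\[
g_\eps=\frac{2|v|}\eps\one\{|v|\ge\Lambda\}+\frac{C_0}\Lambda\sum_{b\ne a}|\nabla V(q_b)|\,\one\{q_b\in K,\ |q_a|\le\eps,\ |v^a|\le2\Lambda\}.
\]
Suppose that $v^a$ is unbounded, and follow the trajectory after the last time at which $|q_a|=\eps$. Either $|v|\ge\Lambda$ until time $T$, or $|v^a|$ crosses $[\Lambda,2\Lambda]$. In both cases $\int_0^Tg_\eps\,dt\ge1$.

The first term of $g_\eps$ has integral at most $C\eps^{-1}\Lambda^{D-1-2p_c}=C\eps^{1/2}$. In the term of index $b$, the region where $\bar w=w_c$ for some $c\ne b$ contributes at most $C/\Lambda$, by Fubini's theorem. By \eqref{fiber}, the region where $\bar w=w_b$ contributes at most
\[
C\Lambda^m\eps^d\int_K|\nabla V|\,w^{(d-2)/2}\le C\eps^{d-3/2}.
\]
Here the integral is finite by summing \eqref{level} over dyadic $\lambda$, since $p_c>d-1$. Thus $\int g_\eps\to0$, and we may assume that $|v^a|\le L$.

Using \eqref{fiber} again, we find
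\[
\int\frac{2|v|}\eps\,\one\{|q_a|\le\eps,\ |v^a|\le L\}\le C\eps^{d-1}+\frac C\eps\int_{|q|\le\eps}w^{(d-1)/2}\,dq .
\]
By H\"older's inequality the last term is at most $C(\int_{|q|\le\eps}w^{d/2})^{(d-1)/d}$, which tends to $0$. By \eqref{cross}, the data leading to a collision have measure zero.

\medskip
{\bf Step 5.} Velocities stay bounded.

Now every $q_a$ stays in $K$. We claim that for a.e.\ such trajectory there is $M$ with the following property: on the set of times where $w_a>M$, we have $w_a=\bar w$ and $v^a$ is bounded. This is trivial for $n=2$. For $n\ge3$ let
\[
G=\sum_b|\nabla V(q_b)|\,\one\Big\{q_b\in K,\ w_b\le\max_{c\ne b}w_c\Big\}.
\]
Fubini's theorem shows that $(1+|v|)G\in L^1(\Sigma)$, so this function is integrable along a.e.\ trajectory. The second largest of the numbers $w_b(t)$ has derivative at most $2|v|G$ in absolute value. It is therefore bounded by some $M>\bar w(0)$. At the start of a maximal interval on which $w_a>M$ we have $\bar w=M$, and so $|v|^2\le CM$. On that interval $|\dot v^a|\le C_0G$, by \eqref{ext}. This proves the claim, and we may take the bound on $v^a$ to be $L$.

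Since $T<\infty$, the velocity is unbounded. Hence some $w_a$ crosses $[\lambda,2\lambda]$ for all large $\lambda$. We can then apply \eqref{cross} to
\[
g_\lambda=\frac{2|v|}\lambda\sum_a|\nabla V(q_a)|\,\one\{q_a\in K,\ \lambda\le w_a=\bar w\le2\lambda,\ |v^a|\le L\}.
\]
By \eqref{fiber} and \eqref{level},
\[
\int g_\lambda\le C\big(\lambda^{d-2}\,|K\cap\{w\ge\lambda\}|\big)^{1/2}\longrightarrow0 .
\]
We conclude that $T=\infty$ a.e.

\medskip
{\bf Step 6.} The flow and the equation.

Restore the center of mass, and treat negative times by the symmetry $v\mapsto-v$. This gives a regular flow, which is unique by Theorem \ref{loc}(c). The same statement, applied to shifted and to reversed trajectories, gives the group law. The maps $\Phi_t$ and $\Phi_{-t}$ are inverse to each other and both satisfy the inequality in (b), so they preserve Lebesgue measure. A change of variables then shows that $f^0\circ\Phi_{-t}$ is a renormalized solution.

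Let $h$ be a bounded solution with zero datum. Let $A$ be the set of points whose trajectories stay in a given compact subset of $\Omega$ during $[0,t_0]$. By Theorem \ref{loc}(a) and polarization, products of bounded solutions are solutions. So $h^2\,(\one_A\circ\Phi_{-t})$ is a solution with zero datum and with compact support for $t\le t_0$. Its integral is constant, hence zero. The sets $A$ exhaust $\Omega$ up to a null set, so $h=0$. If $f$ and $\tilde f$ are renormalized solutions with the same datum, we apply this to $h=\arctan f-\arctan\tilde f$.
\end{proof}

\section{Blow-up for the ordinary differential equation and optimality}

\begin{thm}\label{neg}
Let $n\ge3$, $d\ge2$ and $\alpha>\alpha_c$. There is an even $V\in C^\infty(\RR^d\setminus\{0\})$ with
\[
V(x)\ge-|x|^{-\alpha}\,\one\{|x|\le1\}
\]
for which the positions become unbounded in finite time on a set of data of positive measure. For this potential, \eqref{liou} has two distinct bounded renormalized solutions with datum $1$. If $(d,n)\ne(2,3)$, one can also require $\nabla V\in L^1_{loc}(\RR^d)$.
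\end{thm}

Given $p<p_c$, we may choose $\alpha<d/p$, and the negative part of $V$ is then in $L^p$. So the exponent in Theorem \ref{pos} is optimal. Except when $(d,n)=(2,3)$, it remains optimal under the integrability assumption on $\nabla V$ made in \cite{Hau}.

Here is the idea. As in \cite{Xia}, a shrinking binary supplies the energy. Suppose that the binary has size $\rho$, that the system has size $R$, and that speeds are of order $u=\rho^{-\alpha/2}$. The outgoing flux of phase volume is then of order $(\rho u)^d(Ru)^m$. We arrange for this quantity to be an adiabatic invariant. This forces $u\sim R^\gamma$, with $\gamma>1$ when $\alpha$ is slightly larger than $\alpha_c$.

We first obtain this behavior with random reflections that conserve energy and momentum, a device used in hydrodynamic limits \cite{OVY}. We analyze it by the corrector method \cite{PSV}. We then replace the noise by fixed mirrors, following Gallavotti's treatment of the Lorentz gas \cite{Gal}. In a force field this requires care, because trajectories might retrace themselves \cite{DR}. Finally we smooth the mirrors.

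\begin{proof}
It is enough to treat $\alpha$ close to $\alpha_c$. We have $\alpha_c=1$ if $(d,n)=(2,3)$, and $\alpha_c<1$ otherwise. So we assume that $\alpha<2d/(D-1)<2$, and that $\alpha<1$ unless $(d,n)=(2,3)$. In all cases $\alpha\ne1$. Define $\gamma>1$ by
\begin{equation}\label{gamma}
\frac{2d}\alpha=d+m+\frac m\gamma .
\end{equation}
Fix $r$ and $\kappa$ with
\[
1<r<\min\Big(2,1+\frac m{2\gamma}\Big),\qquad1+\frac\alpha2<\kappa<\min(2,1+\alpha).
\]
If $\alpha<1$, we also require $\kappa+\alpha/2<d$. Let $V_0\ge-|q|^{-\alpha}$ be radial and smooth away from $0$, equal to $-|q|^{-\alpha}$ for $|q|\le\frac12$ and to $0$ for $|q|\ge1$.

\medskip
{\bf Step 1.} A random dynamics.

Let $Z=\{x\in X:x_1=x_2\}$, which has dimension $m+1$. We use orthogonal coordinates $x=(y,z)$ and $v=(\eta,\zeta)$, where $y=q_{12}/\sqrt2$ and $z,\zeta\in Z$. Put
\[
R=|z|,\quad\omega=z/R,\quad u=\zeta\cdot\omega,\quad\zeta^\perp=\zeta-u\omega,\quad U=|q_{12}|^{-\alpha},\quad\theta=|v|/R^\gamma .
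\]
Choose a unit vector $e\in Z$ such that the vectors $e_i-e_j$, $2\le i<j\le n$, are nonzero and no two of them are parallel or orthogonal. Take $\delta>0$ so small that the same holds for every $\omega$ with $|\omega-e|\le\delta$. With $E=\frac12|v|^2-U$, define
\[
\cT=\{|E|<1,\ R>R_0,\ |\omega-e|<\delta,\ 1<u/R^\gamma<4\}.
\]
Here $R_0$ is large, and the constants in Steps 1--3 do not depend on it. In $\cT$ we have
\[
\theta\ge1,\qquad|v|^2\asymp|y|^{-\alpha},\qquad|y|<1/R,\qquad|q_a|\asymp R\quad(a\ne12).
\]
Thus the only force produced by $V_0$ in $\cT$ is that of the pair $12$. We call this the free motion. For small $\delta$, the vectors $q_{ij}$ with $2\le i<j$ stay in cones which, together with their opposites, are pairwise disjoint. The vector $q_{1j}$ stays in the cone of $q_{2j}$.

Fix a locally finite partition $\mathcal P_0$ of $\RR^d\setminus\{0\}$ into dyadic cubes, symmetric under $q\mapsto-q$, such that the cube containing $q$ has diameter at most $\frac12\min(1,|q|^2)$. Let $\bar q$ be the center of that cube. Let $\Pi_q$ be the uniform measure on $\{\nu\in S^{d-1}:|\nu\cdot\bar q|\le1\}$ with total mass
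\[
|\bar q|^{-\kappa}\quad\text{if }|\bar q|\le1,\qquad\qquad|\bar q|^{\gamma-1/2}\quad\text{if }|\bar q|>1 .
\]
For $a=(i,j)$, let $N_a(\nu)\in X$ have entries $\nu/\sqrt2$ and $-\nu/\sqrt2$ in places $i$ and $j$, and zero elsewhere. The reflection $\sigma v=v-2(v\cdot N_a(\nu))N_a(\nu)$ reverses $\dot q_a\cdot\nu$ and preserves $E$.

Our process $\xi_t$ follows the free motion and undergoes the reflection $(a,\nu)$ at rate
\begin{equation}\label{rate}
\min(1,|\dot q_a\cdot\nu|)\,\Pi_{q_a}(d\nu).
\end{equation}
Jumps of the pair $12$ are called near, and the others far. Their total rates are $O(|y|^{-\kappa})$ and $O(R^{\gamma-1/2})$ respectively. Only far jumps change $\zeta$. The process starts with the uniform law on
\[
K_0=\cT\cap\{R<2R_0,\ |\omega-e|<\delta/2,\ 2<u/R^\gamma<3\}.
\]
It is stopped at the first time $\tau$ when it leaves $\cT$ or ceases to be defined. Since $\dot R\ge R^\gamma$, we have $\tau\le CR_0^{1-\gamma}<1$.

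\medskip
{\bf Step 2.} Volume estimates.

Let $\Gamma$ be the total jump rate. If the initial law is replaced by Lebesgue measure, the paths on $[0,t]$ with jumps $(t_l,a_l,\nu_l)$, $1\le l\le k$, have the measure
\begin{equation}\label{path}
d\xi_0\;e^{-\int_0^t\Gamma(\xi_s)ds}\prod_{l=1}^k\min(1,|\dot q_{a_l}\cdot\nu_l|)\,\Pi_{q_{a_l}(t_l)}(d\nu_l)\,dt_l .
\end{equation}
For fixed jump data, the map $\xi_0\mapsto\xi_t$ preserves volume. It follows that \eqref{path} is invariant under reversal of time and velocities. Consequently, the law of our process at time $t$, on the event $\{t<\tau\}$, has density at most $1/|K_0|$.

Given $x$ and $u$, the other $D-1$ velocity components lie in a shell of volume $O(U^{(D-3)/2})$. This order is attained when $U\ge u^2$. By \eqref{gamma},
\[
\int_{\{U\ge s^2\}}U^{(D-3)/2}\,dy=Cs^{-2-m/\gamma}.
\]
Integrating in $z$ and $u$, we obtain $|K_0|\asymp R_0^{1-\gamma}$ and
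\begin{equation}\label{vol}
|\cT\cap\{\rho\le R\le2\rho,\ \theta\ge s\}|\le C\rho^{1-\gamma}s^{-2-m/\gamma}\qquad(s\ge1).
\end{equation}
Since $\tau\le C|K_0|$ and $2r<2+m/\gamma$, it follows that for every $\eps>0$,
\begin{equation}\label{occ}
\EE\int_0^\tau R^{\gamma-1-\eps}\theta^{2r}\,dt\le C\int_{\cT}R^{\gamma-1-\eps}\theta^{2r}\le C_\eps R_0^{-\eps}.
\end{equation}
We deduce that
\begin{equation}\label{sup}
\sup_{t<\tau}R^{-1/2-2\gamma}|\zeta|^2\longrightarrow0\quad\text{in probability as }R_0\to\infty.
\end{equation}
Indeed, this quantity is at most $R^{-1/2}\theta^2$ and decreases between far jumps. Its initial value tends to $0$ in probability by \eqref{vol}. The expected sum of $(R^{-1/2}\theta^2)^r$ over all far jumps tends to $0$ by \eqref{occ} with $\eps=(r-1)/2$.

Suppose that $R$ stays bounded on $[0,\tau)$. Then there are a.s.\ finitely many far jumps, so $\zeta$ is bounded. On $\cT\cap\{R,|\zeta|\le L\}$, the function $\eps^{-1}|\eta|\one\{|y|\le2\eps\}$ has integral $O_L(\eps^{(d-1)(1-\alpha/2)})$. Arguing as in \eqref{cross}, we see that $y$ a.s.\ stays away from $0$, so all rates are bounded. Hence, almost surely, either $R\to\infty$ as $t\to\tau$, or the process leaves $\cT$ after finitely many jumps.

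\medskip
{\bf Step 3.} The random dynamics blows up.

Call a function on $\cT$ \emph{small} if it is $O(R^{\gamma-1-\eps}\theta^{2r})$ for some $\eps>0$. For instance, $R^{-1-\gamma-\eps}|v|^2$ is small. Write $g\approx0$ if
\[
\sup_{t<\tau}\Big|\int_0^tg(\xi_s)\,ds\Big|\longrightarrow0\quad\text{in probability as }R_0\to\infty .
\]
By \eqref{occ}, small functions have this property.

Let $\cL=\cL_0+\cL_{\rm far}+\cL_{\rm near}$ be the generator, where $\cL_0$ corresponds to the free motion. We have $\cL\chi\approx0$ for every smooth $\chi$ satisfying the two conditions below.
\begin{itemize}
\item[(i)] $\sup_{t<\tau}|\chi(\xi_t)|\to0$ in probability.
\item[(ii)] The integral of $|\Delta\chi|^r$ against the far rates and the integral of $|\Delta\chi|^2$ against the near rates are small, where $\Delta\chi$ is the jump of $\chi$.
\end{itemize}
Indeed, $\chi(\xi_t)-\chi(\xi_0)-\int_0^t\cL\chi$ is the sum of the compensated far jumps and the compensated near jumps. For such a local martingale $M$ and $1<s\le2$, the Burkholder--Davis--Gundy inequality gives $\EE\sup|M|^s\le C\,\EE\sum|\Delta M|^s$. This tends to $0$ by (ii) and \eqref{occ}. We apply this criterion to four functions.

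\emph{Far jumps.} For a function $P$ of $v$, put
\[
\cF_zP(v)=\sum_{a\ne12}|q_a(z)|^{\gamma-1/2}\,\big\langle P(\sigma v)-P(v)\big\rangle_a,
\]
where $\langle\cdot\rangle_a$ is the mean over unit vectors $\nu\perp q_a(z)$. If $P$ is a homogeneous polynomial of degree $k\in\{1,2\}$ with bounded coefficients, then
\begin{equation}\label{far}
\cL_{\rm far}P=\cF_zP+O(R^{\gamma-3/2}|v|^k).
\end{equation}
To see this, note that $\bar q_a=q_a(z)+O(1)$. The masses therefore agree up to a factor $1+O(1/R)$, and the two laws of $\nu$ can be coupled within distance $O(1/R)$. The minimum in \eqref{rate} only affects jumps of $v$ of size $O(1)$, and $1\le|v|/R$.

The vectors $N=N_a(\nu)$ occurring in $\cF_z$ are orthogonal to $z$. Their projections on $Z$ span $T_z=Z\cap z^\perp$. Indeed, if $\zeta\in Z$ is orthogonal to all of them, then $\zeta_i-\zeta_j=c_{ij}(z_i-z_j)$ for $2\le i<j$. Every triangle formed by $z_2,\dots,z_n$ is nondegenerate, so the $c_{ij}$ are all equal and $\zeta\in\RR z$.

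Exchanging particles $1$ and $2$ shows that $\cF_z$ commutes with $\eta\mapsto-\eta$. Hence $\cF_z\zeta^\perp=-H_z\zeta^\perp$, where $H_z$ is positive definite on $T_z$. Likewise, if $S$ is a quadratic form in $\zeta^\perp$, then
\[
\cF_zS=A(\eta)-S'(\zeta^\perp)
\]
for some quadratic forms $A$ and $S'$.

The linear map $S\mapsto S'$ is injective. Identify forms with symmetric operators on $X$. For the Hilbert--Schmidt product,
\[
(S',S)=-(\cF_zS,S)=\tfrac12\sum_{a\ne12}|q_a(z)|^{\gamma-1/2}\big\langle\|\sigma S\sigma-S\|^2\big\rangle_a .
\]
If $S'=0$, every $N$ is therefore an eigenvector of $S$. For $a=(1,j)$ or $(2,j)$ the eigenvalue is zero, because $N\notin Z$ while $SN\in Z$. For $3\le i<j$ we have $N_{ij}(\nu)\cdot N_{2j}(\nu')=\nu\cdot\nu'/2$. This is nonzero for some admissible $\nu'$, since $z_i-z_j$ is not orthogonal to $z_2-z_j$. So this eigenvalue is zero too. By the spanning property, $S=0$.

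There are thus forms $S_z$ and $A_z$ such that
\[
\cF_zS_z=A_z(\eta)-|\zeta^\perp|^2 .
\]
Reflections preserve traces, so $\operatorname{tr}A_z=m$. Both $H_z^{-1}$ and $S_z$ are smooth in $z$ and homogeneous of degree $\frac12-\gamma$, while $A_z$ is smooth and homogeneous of degree $0$. Set
\[
\chi_1=R^{-1}H_z^{-1}\zeta^\perp,\qquad\chi_2=R^{-1-\gamma}S_z(\zeta^\perp).
\]
In $\cT$ both are $O(R^{-1/2-2\gamma}|\zeta|^2)$, so (i) follows from \eqref{sup}. They have no near jumps and their far jumps are $O(R^{-1/2}\theta^2)$, which gives (ii). Their images under $\cL_0$ are $O(R^{-3/2-2\gamma}|\zeta|^3)$. By \eqref{sup}, with probability tending to $1$ this is $O(R^{\gamma-5/4}\theta^2)$ along the whole path. Using \eqref{far}, we conclude that
\begin{equation}\label{av1}
\zeta^\perp/R\approx0,\qquad R^{-1-\gamma}\big(A_z(\eta)-|\zeta^\perp|^2\big)\approx0 .
\end{equation}

\emph{Near jumps.} Put $\mu=|q_{12}|^{-\kappa}$ and $A_z^0(\eta)=A_z(\eta)-\frac md|\eta|^2$, a traceless form. Averaging over the whole sphere gives
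\[
\cL_{\rm near}\,\eta=-\tfrac2d\,\mu\eta+O(\mu),\qquad\cL_{\rm near}A_z^0=-\tfrac4{d+2}\,\mu A_z^0+O(\mu|v|).
\]
The errors come from the minimum in \eqref{rate} and from $|\bar q_{12}|^{-\kappa}=\mu(1+O(|y|))$, where $|y||v|\le C$. Set
\[
\chi_3=R^{-1-\gamma}\Big(y\cdot\eta+\frac{2\mu|y|^2}{d(2-\kappa)}\Big),\qquad\chi_4=R^{-1-\gamma}\mu^{-1}A_z^0(\eta).
\]
Since $\alpha<\kappa<2$, both functions and their jumps are $O(R^{-1-\gamma})$. This gives (i) and the far part of (ii). It also shows that the terms of $\cL\chi_3$ and $\cL\chi_4$ coming from far jumps, or from differentiating $R^{-1-\gamma}$, are small. For the near part of (ii), the two integrals are bounded by
\[
CR^{-2-2\gamma}\big(|y|^{2-\kappa}|v|^2+|y|^\kappa|v|^4\big)\le CR^{-2}\theta^2 .
\]
We have $\cL_0(y\cdot\eta)=|\eta|^2-\alpha U$ and $\cL_0(\mu|y|^2)=(2-\kappa)\mu\,y\cdot\eta$. Also $\cL_0(\mu^{-1}A_z^0)=O(|y|^{\kappa-1}|v|^3)$. Therefore, up to small terms,
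\begin{align*}
\cL\chi_3&=R^{-1-\gamma}\big(|\eta|^2-\alpha U+O(|y|^{1+\alpha-\kappa}|v|^2)\big),\\
\cL\chi_4&=R^{-1-\gamma}\big(-\tfrac4{d+2}A_z^0(\eta)+O(|y|^{\kappa-1-\alpha/2}|v|^2)\big).
\end{align*}
The remainders are small by the choice of $\kappa$. Together with \eqref{av1}, this yields
\begin{equation}\label{av2}
R^{-1-\gamma}\big(|\eta|^2-\alpha U\big)\approx0,\qquad R^{-1-\gamma}\big(\tfrac md|\eta|^2-|\zeta^\perp|^2\big)\approx0 .
\end{equation}

\emph{Conclusion.} The energy relation reads $u^2=2U-|\eta|^2-|\zeta^\perp|^2+O(1)$. Eliminate $U$ and $|\eta|^2$ by \eqref{av2}, and use \eqref{gamma}. The result is
\[
\cL_0(u/R^\gamma)=R^{-1-\gamma}\big(|\zeta^\perp|^2-\gamma u^2\big)\approx0 .
\]
In a far jump $N\cdot\omega=O(1/R)$, so $u/R^\gamma$ changes by $O(\theta/R)$. By \eqref{occ}, the expected sum of the absolute values of these changes, including a possible jump at $\tau$, tends to $0$. Finally, $\dot\omega=\zeta^\perp/R\approx0$.

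Thus $u/R^\gamma$ and $\omega$ stay arbitrarily close to their initial values with probability tending to $1$, and the process then cannot leave $\cT$. By Step 2, we may fix $R_0$ so that $R\to\infty$ as $t\to\tau$ with probability at least $\frac12$.

\medskip
{\bf Step 4.} The location of a jump is visited only once.

We claim that almost surely, for every jump $(t_l,a)$,
\begin{equation}\label{once}
q_a(t_l)\ne\pm q_b(t)\qquad\text{whenever }t<\tau\text{ and }(t,b)\ne(t_l,a).
\end{equation}
By the separation of the cones, only $b=a$ and $\{a,b\}=\{1j,2j\}$ need to be considered, and the minus sign matters only for $a=12$. The case $t=t_l$ follows from $q_{12}\ne0$. By the reversibility of \eqref{path}, it suffices to treat $t<t_l$, for paths in $\cT$ or in its image under $v\mapsto-v$.

The measure \eqref{path} is absolutely continuous in the initial state, the jump times and the normals. In this statement the initial state may be replaced by the state just before or just after any given jump. In particular, the binary a.s.\ has nonzero angular momentum $J=y\wedge\eta$ on each free arc. Its own energy is negative, so its free orbit extends to a bounded analytic solution for all times.

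We also use an elementary fact. Let two regular analytic curves be parametrized by arclength on $\RR$. If the first meets the second for uncountably many parameter values, then their images coincide. Indeed, the intersections accumulate, so the curves share an arc, and analytic continuation applies.

\emph{The case $a\ne12$.} Write $q_a(x)=q_a(z)+c_aq_{12}$ with $c_a\in\{0,\pm\frac12\}$, and put $\zeta_a=q_a(\zeta)$, which is a.s.\ nonzero. A jump $(c,\nu)$ changes $\zeta_a$ by a fixed multiple, depending on $a$ and $c$, of $(\dot q_c\cdot\nu)\nu$. Call the jump active if this multiple is not zero.

If there is no active jump in $(t,t_l)$, a coincidence means that
\[
(t_l-t)\zeta_a=c_bq_{12}(t)-c_aq_{12}(t_l).
\]
This is impossible if $c_a=0$. If $c_a\ne0$, every far jump involving particle $1$ or $2$ is active. The right side is then determined by $t$, the jump data and $(y,\eta)(t_l^-)$. So $\zeta_a(t_l^-)$ would lie on a locally Lipschitz curve that does not depend on it, which is a null condition.

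At an active jump, the new value of $\zeta_a$ has an atomless law carried by a sphere. It is therefore a.s.\ not parallel to any earlier value. Each free arc of $q_a$ or $q_b$ extends to an analytic curve at bounded distance from $t\mapsto t\zeta_a$, with the value of $\zeta_a$ on that arc. This curve is a.s.\ regular, because regularity only requires $\zeta_a$ to avoid a curve determined by $(y,\eta)$. Arcs separated by an active jump thus extend to regular curves with different images. By the fact above, given the earlier data, only countably many values of $t_l$ produce a coincidence.

\emph{The case $a=12$.} Now call a jump active if it involves particle $1$ or $2$. After such a jump, $|J|^2$ is a nonconstant analytic function of $\nu$, so it a.s.\ differs from all its earlier values. The extreme radii of an orbit determine $|J|$. Hence orbits separated by an active jump have different images, even up to sign, and we conclude as before.

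It remains to show that for a.e.\ state the free orbit of the binary never returns to plus or minus its present position. Let $\Psi$ be the angle from a pericenter to the next apocenter, and let $\varphi$ be the angle covered since the last pericenter. The present radius recurs only after rotations by $2k\Psi$ with $k\ne0$, or by $2k\Psi-2\varphi$, where $k\in\mathbb Z$. At fixed negative energy, $\Psi$ is analytic in $|J|$. Its limits at radial and circular orbits are $\pi/(2-\alpha)$ and $\pi/\sqrt{2-\alpha}$; see \cite[\S8]{Arn}. These differ because $\alpha\ne1$. So for a.e.\ state $\Psi/\pi$ is irrational and $\varphi\notin\Psi\mathbb Z+\frac\pi2\mathbb Z$. None of the rotations is then a multiple of $\pi$. This proves \eqref{once}.

\medskip
{\bf Step 5.} Replacing the noise by fixed mirrors.

On a path that blows up, $q_{12}\to0$ and the other $q_a$ tend to infinity. Each compact subset of $\RR^d\setminus\{0\}$ is therefore visited only during a compact subinterval of $[0,\tau)$, and contains finitely many jump locations. At each jump $\dot q_a\cdot\nu\ne0$. By \eqref{once}, a small enough disc normal to $\nu$ and centered at the jump location is met by the curves $\pm q_b$ at that jump only.

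For each cube of $\mathcal P_0$, the admissible radius is thus a positive random variable. Subdivide each cube, symmetrically, so finely that the probabilities of this radius being smaller than the new diameter have sum at most $\frac14$. Call the new partition $\mathcal P$. To a jump we associate the section of its cube of $\mathcal P$ by the hyperplane through the jump location normal to $\nu$. With probability at least $\frac14$, the path blows up and meets each of these sections, or its opposite, only at the corresponding jump.

A \emph{mirror} is a set $M\cup(-M)$, where $M=\{q\in Q:q\cdot\nu=h\}$ and $Q\in\mathcal P$ is closed, together with a threshold $s\ge1$. When $q_a$ meets the mirror, the reflection $(a,\nu)$ occurs if $|\dot q_a\cdot\nu|<s$, and nothing happens if $|\dot q_a\cdot\nu|>s$. A trajectory is \emph{proper} if its meetings with mirrors occur one at a time, transversally, away from the edges, and with $|\dot q_a\cdot\nu|\ne s$.

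Independently for each pair of cubes $\pm Q$, choose a Poisson family of mirrors with intensity
\[
\Pi_Q(d\nu)\,dh\,s^{-2}ds\qquad(s\ge1),
\]
where $\Pi_Q$ is the constant value of $\Pi_q$ inside $Q$. Each cube contains finitely many mirrors.

Fix $\xi\in K_0$ and $L>2R_0$. We bound from below the probability that the trajectory among the mirrors is proper and stays in $\cT$ until $R=L$. Sum over the possible lists of distinct reflecting mirrors; these are mutually exclusive events. By Mecke's formula for Poisson processes, we integrate each listed mirror against the intensity, and multiply by the probability that the remaining mirrors do not disturb the path.

Keep only the paths that meet each listed mirror once. For these, the mirrors determine the path, and we can replace the offsets $h_l$ by the reflection times $t_l$. This change of variables is triangular, with $|\partial h_l/\partial t_l|=|\dot q_{a_l}\cdot\nu_l|$. Integration over the thresholds then gives exactly the rates \eqref{rate}, because
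\[
\rho\int_{\max(1,\rho)}^\infty s^{-2}\,ds=\min(1,\rho)\qquad(\rho>0).
\]
By the same calculation and the area formula, the set of mirrors that would reflect a given path has intensity at most $\int\Gamma\,dt$. It is therefore unoccupied with probability at least $e^{-\int\Gamma dt}$.

Improper meetings have probability zero. Indeed, for a.e.\ path and a.e.\ $\nu$, the following offsets $h$ form a null set: the critical values of $\pm q_b(t)\cdot\nu$, and its values at jump times, at times when $q_b$ is on a face of a cube, and at times when $q_{12}\cdot\nu=0$. The last condition excludes simultaneous meetings of one mirror by $q_{1j}$ and $q_{2j}$. Equality with a threshold, and simultaneous meetings of two different mirrors, are also null events.

We have obtained the density \eqref{path} as a lower bound. Averaged over $\xi\in K_0$, the probability in question is thus at least $\frac14$. Let $L\to\infty$ and use Fubini's theorem. With positive probability, the mirrors are such that a subset of $K_0$ of positive measure has proper trajectories that stay in $\cT$ and blow up.

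In the cubes with $|\bar q|\le1$, replace each threshold by $\min(s,C|\bar q|^{-\alpha/2})$. For large $C$ this does not affect trajectories in $\cT$. Summing over these mirrors, and writing $|M|$ for the area of $M$, we find
\begin{equation}\label{area}
\EE\sum s^2|M|\le C\int_{|q|\le2}|q|^{-\kappa-\alpha/2}\,dq .
\end{equation}
The right side is finite if $\alpha<1$. We now fix a family of mirrors with a blow-up set of positive measure, and for which the sum is finite if $\alpha<1$.

\medskip
{\bf Step 6.} Replacing the mirrors by a smooth potential.

Along each of these trajectories, $y$ stays away from $0$ as long as $R$ is bounded. So there is a positive continuous function $\ell$ such that a set of them of positive measure stays in
\[
\cO=\{x:\ R>R_0,\ |\omega-e|<\delta,\ \ell(R)<|y|<1/R\}.
\]
For a system consisting of a smooth potential and some mirrors, call $\xi\in K_0$ \emph{successful} if its trajectory is proper, stays in $\cO$, and satisfies $R\to\infty$ at a time less than $1$. At present the successful set has measure greater than some $c_0>0$. We remove the mirrors one by one while keeping this inequality.

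Choose $\phi\in C_c^\infty(\RR)$ with support $[-1,1]$, with $\phi(0)=1$, and with $t\phi'(t)<0$ for $0<|t|<1$. Replace a mirror by the potential $b_\eps(q)+b_\eps(-q)$, where
\[
b_\eps(q)=\frac{s^2}4\,\psi_\eps(q')\,\phi\Big(\frac{q\cdot\nu-h}\eps\Big).
\]
Here $q'$ is the projection of $q$ on the hyperplane of $M$. The smooth cutoff $0\le\psi_\eps\le1$ is supported in $M$, equals $1$ at distance more than $\sqrt\eps$ from its edge, and has gradient $O(\eps^{-1/2})$. For small $\eps$,
\begin{equation}\label{tv}
\int|\nabla b_\eps|\le s^2|M| .
\end{equation}
During a proper meeting, $\frac14(\dot q_a\cdot\nu)^2+b_\eps(q_a)$ is conserved up to $O(\eps)$. The pair turns back if $|\dot q_a\cdot\nu|<s$ and passes through if $|\dot q_a\cdot\nu|>s$, in a time $O(\eps)$. Hence, on a compact time interval, each proper trajectory is the limit of proper trajectories of the new system with the same initial state. Positions converge uniformly, and velocities converge away from meeting times. We ignore the null set of initial states lying on a mirror. The time $t$ maps $\Phi_t$ and $\Phi_t^\eps$ of the two systems are injective and preserve measure on proper trajectories.

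Let $G$ and $G^\eps$ be the two successful sets. We claim that $|G\setminus G^\eps|\to0$. Choose $L$ so that the replacement has no effect in $\cO\cap\{R>L\}$. For rational $t$, let $G_t\subset G$ consist of the data whose trajectory is defined and off the mirrors at time $t$, and satisfies $R>L$ from then on. These sets cover $G$.

Given $\eps'>0$, choose an open set $O\supset\Phi_t(G_t)$ with $|O\setminus\Phi_t(G_t)|<\eps'$. For each $\xi\in G_t$ and all small $\eps$, the new trajectory is proper and in $\cO$ up to time $t$, and $\Phi^\eps_t\xi\in O$. Since $\Phi_t^\eps$ preserves measure, the data that it sends into $O\setminus\Phi_t(G_t)$ have measure less than $\eps'$. The data sent into $\Phi_t(G_t)$ continue along an old successful trajectory, which is unaffected by the replacement. So $|G_t\setminus G^\eps|\to0$, and the claim follows because $|G|<\infty$.

Enumerate the mirrors and replace them successively. Choose each $\eps_j$ so small that the successful set keeps measure greater than $c_0$, that \eqref{tv} holds, and that $\eps_j<\frac12\operatorname{dist}(0,M_j)$. Let $V$ be the sum of $V_0$ and all the barriers. The sum is locally finite in $\RR^d\setminus\{0\}$, so $V$ is smooth there. It is even, and $V\ge V_0$. If $\alpha<1$, then $\nabla V\in L^1_{loc}(\RR^d)$ by \eqref{area} and \eqref{tv}.

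In $\cO\cap\{R\le L\}$, the system with potential $V$ coincides with the one obtained after finitely many replacements. So the data in $K_0$ whose trajectories reach $R=L$ inside $\cO$ before time $1$ have measure at least $c_0$. These sets decrease as $L\to\infty$. Their intersection has measure at least $c_0$, and its trajectories become unbounded by time $1$. Restoring the center of mass gives a set of positive measure in $\Omega$.

\medskip
{\bf Step 7.} Loss of uniqueness.

Since $V$ is smooth, \eqref{ode} has a classical local flow $\Phi$ in $\Omega$, which preserves measure. Let $f(t,\xi)=1$ if the backward solution from $\xi$ exists for a time $t$, and $f(t,\xi)=0$ otherwise. A maximal solution with finite lifetime eventually leaves every compact subset of $\Omega$. So for every test function $\phi$,
\[
\int_0^\infty\!\!\int_\Omega f\,(\partial_t\phi+B\cdot\nabla\phi)=\int_\Omega\int_0^{T(\xi)}\frac d{dt}\phi(t,\Phi_t\xi)\,dt\,d\xi=-\int_\Omega\phi(0,\cdot).
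\]
Thus $f$ is a solution with datum $1$. It is renormalized, because $\beta(f)$ is an affine function of $f$. By Step 6 and time reversal, $f(t,\cdot)$ vanishes on a set of positive measure for every $t>1$. It therefore differs from the constant solution.
\end{proof}

For lower bounds given by powers, the two theorems lead to a complete classification.

\begin{thm}
Let $n,d\ge2$ and $\alpha,k>0$. Equation \eqref{liou} is well posed for all even $V$ satisfying $\nabla V\in BV_{loc}(\RR^d\setminus\{0\})$ and $V\ge-C(|x|^{-\alpha}+|x|^k)$ if and only if $k\le2$ and
\[
\alpha<2\quad\text{when }n=2,\qquad\qquad\alpha\le\frac{2d}{d(2n-3)-2}\quad\text{when }n\ge3 .
\]
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{pos} with $W=C|x|^{-\alpha}\one\{|x|\le1\}$. For $n\ge3$, the condition on $\alpha$ is necessary by Theorem \ref{neg}.

In the remaining cases, by Step 7, it is enough to find a smooth potential with an open set of nonglobal solutions. Let $I=|x|^2$ for $x\in X$. If $k>2$, take $V=-|x|^k$. Then $\ddot I\ge cI^{k/2}$, so no solution with $\dot I(0)>0$ is global. If $n=2$ and $\alpha\ge2$, take $V=-|x|^{-2}$. Then $\ddot I=4E$, so no solution of negative energy is global.
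\end{proof}

{\bf Remark.} In dimension three, $\alpha_c=6/(6n-11)<1$ for every $n\ge3$. A Coulomb lower bound $V\ge-1/|x|$ is therefore not enough for well-posedness, even when the force is locally integrable and smooth away from the origin. The potentials of Theorem \ref{neg} are not radial and have steep barriers. They do not decide whether almost every solution is global for the exact Newtonian potential and arbitrary $n$. We also make no optimality claim for the extra local assumption in Theorem \ref{pos} when $n=2$ and $d\ge5$.

\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman, \emph{A sufficient condition for the avoidance of sets by measure preserving flows in $\RR^n$}, Duke Math. J. 45 (1978).

\bibitem{Amb} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. 158 (2004), 227--260.

\bibitem{ACF} L. Ambrosio, M. Colombo and A. Figalli, \emph{Existence and uniqueness of maximal regular flows for non-smooth vector fields}, Arch. Ration. Mech. Anal. 218 (2015); arXiv:1406.3701.

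\bibitem{AFFGP} L. Ambrosio, A. Figalli, G. Friesecke, J. Giannoulis and T. Paul, \emph{Semiclassical limit of quantum dynamics with rough potentials and well-posedness of transport equations with measure initial data}, Comm. Pure Appl. Math. 64 (2011); arXiv:1006.5388.

\bibitem{Arn} V. I. Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{Bou} F. Bouchut, \emph{Renormalized solutions to the Vlasov equation with coefficients of bounded variation}, Arch. Ration. Mech. Anal. 157 (2001), 75--90.

\bibitem{DR} L. Desvillettes and V. Ricci, \emph{The Boltzmann--Grad limit of a stochastic Lorentz gas in a force field}, Bull. Inst. Math. Acad. Sin. (N.S.) 2 (2007), 637--648.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

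\bibitem{DQ} N. Duignan and M. Quaschner, \emph{Blow-up, asymptotics, and improbability of collision singularities in the $n$-body problem}, arXiv:2609.00793.

\bibitem{FK} S. Fleischer and A. Knauf, \emph{Improbability of collisions in $n$-body systems}, Arch. Ration. Mech. Anal. 234 (2019); arXiv:1802.08564.

\bibitem{Gal} G. Gallavotti, \emph{Rigorous theory of the Boltzmann equation in the Lorentz gas}, Nota interna 358, Istituto di Fisica, Universit\`a di Roma, 1972.

\bibitem{Hau} M. Hauray, \emph{On Liouville transport equation with a force field in $BV_{loc}$}, Comm. Partial Differential Equations 29 (2004); arXiv:1310.0976.

\bibitem{OVY} S. Olla, S. R. S. Varadhan and H.-T. Yau, \emph{Hydrodynamical limit for a Hamiltonian system with weak noise}, Comm. Math. Phys. 155 (1993), 523--560.

\bibitem{PSV} G. Papanicolaou, D. Stroock and S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, Duke Univ. Math. Ser. III, 1977.

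\bibitem{Qua} M. Quaschner, \emph{A general improbability result for non-collision singularities as subsystems with at most four particles}, arXiv:2609.00876.

\bibitem{Saa1} D. G. Saari, \emph{Improbability of collisions in Newtonian gravitational systems. II}, Trans. Amer. Math. Soc. 181 (1973), 351--368.

\bibitem{Saa2} D. G. Saari, \emph{A global existence theorem for the four-body problem of Newtonian mechanics}, J. Differential Equations 26 (1977), 80--111.

\bibitem{Xia} Z. Xia, \emph{The existence of noncollision singularities in Newtonian systems}, Ann. of Math. 135 (1992), 411--468.

\end{thebibliography}

\end{document}
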